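\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\inv}{^{-1}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\xmu}{\rtimes_\mu G}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Exact crossed products and the Hao-Ng isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hao-Ng isomorphism is known to hold for reduced crossed products and to fail for full ones. We show that in its original form it singles out the reduced crossed product, while its relative form holds precisely for the exact correspondence functors. Our main theorem classifies these functors for every locally compact group $G$: each is obtained from the full crossed product by tensoring with one fixed unital $G$-algebra. Every nonamenable exact countable group has a continuum of them. We also show that the Kaliszewski-Landstad-Quigg crossed products attached to $\ell^p$, $2<p<\infty$, are not exact for any discrete group with a nonabelian free subgroup, although free groups have a continuum of exact large ideals.
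\end{abstract}
\maketitle

\section{Introduction}

Let a locally compact group $G$ act on a nondegenerate $C^*$-correspondence $(X,A)$, and hence on its Cuntz-Pimsner algebra $\OO_X$. For amenable $G$, Hao and Ng \cite{HN} proved that
\begin{equation}\label{iso}
\OO_X\rtimes G\cong \OO_{X\rtimes G}.
\end{equation}
B\'edos, Kaliszewski, Quigg and Robertson \cite{BKQR} asked what remains without amenability. They showed that Toeplitz algebras commute with both the full and the reduced crossed product, that the obstacle is the Katsura ideal $J_X$, and that it disappears for reduced crossed products by discrete exact groups. For these two crossed products the problem is now settled. The reduced form of \eqref{iso} always holds, by Dor-On and Thompson \cite{DT1} and Mukohara and Suzuki \cite{MS}, and the full form can fail \cite{MS,DT2}.

Between the full and the reduced crossed product lie many other crossed-product functors $\rtimes_\mu$. The exact ones are those that enter the reformulation of the Baum-Connes conjecture by Baum, Guentner and Willett \cite{BGW}. The ones for which $X\xmu$ is always a correspondence are the correspondence functors of Buss, Echterhoff and Willett \cite{BEW1}. We determine which of them commute with the Cuntz-Pimsner construction.

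It turns out that \eqref{iso} characterizes the reduced crossed product (Theorem~\ref{reduced}). The relative version
\begin{equation}\label{rel}
\OO_X\xmu\cong\OO(J_X\xmu,\,X\xmu),
\end{equation}
which imposes Cuntz-Pimsner covariance only on $J_X\xmu$, holds for all $X$ if and only if $\rtimes_\mu$ is exact (Theorem~\ref{relative}). These facts are not hard, and they reduce the question to one about crossed products alone: what are the exact correspondence functors?

There is a simple way to make some \cite{BGW}. Fix a unital $G$-algebra $D$, and complete $C_c(G,A)$ inside
\[
(A\otimes_{\max}D)\rtimes G,
\]
where $\rtimes$ is the full crossed product. Our main result, Theorem~\ref{main}, says that for every locally compact group \emph{there are no others}. Two algebras give the same functor exactly when each has an equivariant unital completely positive map into the enveloping von Neumann algebra of the other (Corollary~\ref{order}). The heart of the proof is Theorem~\ref{commutant}: whether a covariant representation extends to an exact crossed product depends only on its commutant, and this property passes along arbitrary equivariant unital completely positive maps between commutants. The difficulty is that such maps need not be normal, or even limits of normal ones.

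The classification has plenty to classify: every nonamenable exact countable group has a continuum of exact correspondence functors (Theorem~\ref{many}). Finally we consider the functors that Kaliszewski, Landstad and Quigg \cite{KLQ1} attach to large ideals of $B(G)$. The problem of which of these are exact is raised in \cite{BGW,KLQ2}, and the basic examples come from the $\ell^p$-completions of Brown and Guentner \cite{BG}. We prove that these examples are not exact if $G$ is discrete and has a nonabelian free subgroup (Theorem~\ref{lp}). On the other hand, free groups have a continuum of exact large ideals (Theorem~\ref{radial}).

Several ideas come from earlier work. Testing representations on their commutants is the method behind the commutant amenability of \cite{BEW3}. The passage to bicommutants in Lemma~\ref{bicomm} is from \cite{BEW2}, where it is traced to Matsumura. Theorem~\ref{commutant} is an equivariant relative of Kirchberg's theorem on normal tensor products with free group algebras \cite{Kir,Pis}. Its proof combines Day's convexity argument with a variant of Raynaud's commutation theorem for ultrapowers \cite{Ray}.

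\section{Preliminaries}

Throughout, $G$ is a locally compact group, and a \emph{$G$-algebra} is a $C^*$-algebra with a point-norm continuous action of $G$. Correspondences have nondegenerate left actions, and unitary representations are strongly continuous. We abbreviate ``unital completely positive'' to ucp. For a correspondence $(X,A)$ with left action $\phi$ we follow \cite{Kat} and write:
\begin{itemize}
\item $\TT_X$ for the Toeplitz algebra, generated by $(t_X,t_A)$ and represented faithfully on the Fock module $\FF(X)$;
\item $P_0$ for the projection of $\FF(X)$ onto the summand $A$, so that $t_A(a)P_0=t_A(a)-t_X^{(1)}(\phi(a))$ whenever $\phi(a)\in\KK(X)$;
\item $\II(J)$ for the ideal of $\TT_X$ generated by $t_A(J)P_0$, where $J\subset\phi\inv(\KK(X))$ is an ideal of $A$;
\item $\OO(J,X)=\TT_X/\II(J)$ for the relative Cuntz-Pimsner algebra;
\item $J_X=\phi\inv(\KK(X))\cap(\ker\phi)^\perp$, so that $\OO_X=\OO(J_X,X)$.
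\end{itemize}
Since $P_0\TT_XP_0=t_A(A)P_0$, we have
\begin{equation}\label{recover}
t_A(a)P_0\in\II(J)\iff a\in J.
\end{equation}

If $G$ acts isometrically on a Banach space $V$, then $V_c$ denotes the closed subspace of elements whose orbit maps are norm continuous. Let $P$ be a von Neumann algebra normalized by a unitary representation $u$. It always carries the action $\Ad u$; this applies in particular to the commutant $\pi(A)'$ of a covariant representation $(\pi,u)$. For a compactly supported measure $m$ on $G$, and for $p\in P$ and $\psi\in P^*$, put
\[
m*p=\int u_spu_s^*\,dm(s),\qquad (\psi\cdot m)(p)=\psi(m*p).
\]
We identify $f\in C_c(G)$ with $f(s)\,ds$. A \emph{bump} is a nonnegative $f\in C_c(G)$ of integral one, and $f\to e$ means that its support shrinks to $e$. We have $f*p\in P_c$, with a modulus of continuity that depends only on $f$ and $\|p\|$. As $f\to e$, we have $f*p\to p$ weak*, and $\psi\cdot f\to\psi$ in norm for $\psi\in P_*$. So $P_c$ is weak* dense in $P$.

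We use the standard form $L^2(P)$ \cite{Haa}. The action is implemented on it by a unitary representation $w$. Each $\psi\in P_*^+$ is the vector functional of a canonical vector $\psi^{1/2}$, the map $\psi\mapsto\psi^{1/2}$ is equivariant, and
\begin{equation}\label{ps}
\|\psi^{1/2}-\chi^{1/2}\|^2\le\|\psi-\chi\|.
\end{equation}

\begin{lem}\label{bures}
Let $Q\subset B(L)$ be a von Neumann algebra, and let $\omega_\xi,\omega_\eta\in Q_*$ be the vector functionals of $\xi,\eta\in L$. There is a contraction $r\in Q'$ with $\|r\xi-\eta\|^2\le\|\omega_\xi-\omega_\eta\|$.
\end{lem}

\begin{proof}
There are $Q$-linear partial isometries $V,W:L^2(Q)\to L$ with $V^*\xi=\omega_\xi^{1/2}$ and $W\omega_\eta^{1/2}=\eta$. Take $r=WV^*$ and use \eqref{ps}.
\end{proof}

A \emph{crossed-product functor} $\mu$ assigns to each $G$-algebra $A$ a $C^*$-norm $\|\cdot\|_\mu$ on $C_c(G,A)$, between the reduced and the full norm, so that equivariant homomorphisms induce contractions. The completion is $A\xmu$. We write $\mu\le\nu$ if $\|\cdot\|_\mu\le\|\cdot\|_\nu$ for all $A$. A covariant representation is \emph{$\mu$-bounded} if its integrated form extends to $A\xmu$. This property passes to direct sums, subrepresentations, and compositions with equivariant homomorphisms.

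We call $\mu$ a \emph{correspondence functor} if $\mu$-boundedness is preserved by induction. That is, if $(E,\gamma)$ is an equivariant $B$--$A$ correspondence and $(\pi,u)$ is a $\mu$-bounded representation of $A$ on $H$, then the representation $(\phi\otimes1,\gamma\otimes u)$ of $B$ on $E\otimes_\pi H$ is $\mu$-bounded. Equivalently, $B\xmu$ acts on the completion $E\xmu$ of $C_c(G,E)$ over $A\xmu$. Such a functor respects tensor products of correspondences, takes invariant ideals to ideals, and satisfies $\KK(E)\xmu=\KK(E\xmu)$; see \cite[Section~4]{BEW1}. It is \emph{exact} if it preserves short exact sequences, which means:
\begin{equation}\label{E}
\parbox{0.82\textwidth}{if a $\mu$-bounded representation of $A$ vanishes on an invariant ideal $I$, then it is $\mu$-bounded as a representation of $A/I$.}
\end{equation}

For a unital $G$-algebra $D$, let $\|x\|_{\tau_D}$ be the norm of $x\otimes1$ in $(A\otimes_{\max}D)\rtimes G$. This defines a crossed-product functor $\tau_D$. The next lemma is in essence contained in \cite{BGW,BEW1,BEW3}.

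\begin{lem}\label{test}
A nondegenerate covariant representation $(\pi,u)$ of $A$ is $\tau_D$-bounded if and only if there is an equivariant ucp map $D\to\pi(A)'$. Consequently $\tau_D$ is an exact correspondence functor.
\end{lem}

\begin{proof}
Given such a map $\Phi$, the Stinespring space $D\otimes_\Phi H$ carries commuting covariant representations of $D$ and $A$, and the latter contains $(\pi,u)$. So $(\pi,u)$ is $\tau_D$-bounded. Conversely, a representation of $A\rtimes_{\tau_D}G$ is contained in the restriction of a nondegenerate representation of $(A\otimes_{\max}D)\rtimes G$. Then $H$ reduces $A$ and $G$, and compressing $D$ to $H$ gives $\Phi$.

The criterion is preserved by induction, through $d\mapsto1\otimes\Phi(d)$. It depends on $\pi$ only through its range, so \eqref{E} holds.
\end{proof}

\section{Toeplitz crossed products}

In this section and the next, $\mu$ is a correspondence functor and $G$ acts on $(X,A)$. The following extends \cite[Section~3]{BKQR}.

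\begin{prop}\label{toep}
There is an isomorphism $\TT_{X\xmu}\cong\TT_X\xmu$ that takes the generators $\xi\in C_c(G,X)$ and $f\in C_c(G,A)$ to $t_X\circ\xi$ and $t_A\circ f$. If $J\subset\phi\inv(\KK(X))$ is an invariant ideal, it takes $\II(J\xmu)$ onto $\II(J)\xmu$.
\end{prop}

\begin{proof}
By functoriality, these formulas define a Toeplitz representation, and hence a homomorphism $\TT_{X\xmu}\to\TT_X\xmu$. It is onto, because this is so for the full crossed product \cite[Theorem~3.1]{BKQR}. Now $\FF(X)$ is an equivariant $\TT_X$--$A$ correspondence, so $\TT_X\xmu$ acts on $\FF(X)\xmu=\FF(X\xmu)$. The composition is the Fock representation of $\TT_{X\xmu}$, which is faithful. This proves the first claim.

The ideal $J\xmu$ acts on $X\xmu$ by elements of $\KK(X)\xmu=\KK(X\xmu)$. For $f\in C_c(G,J)$, the function $s\mapsto t_A(f(s))P_0$ acts on the Fock module as $t_{A\xmu}(f)P_0$. A covariant representation of $\TT_X$ kills all these functions exactly when it kills $\II(J)$. So they generate the ideal $\II(J)\xmu$.
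\end{proof}

We identify the two algebras from now on, and write $t$ for the representation of the coefficient algebra. The proposition gives a canonical surjection
\begin{equation}\label{ups}
\OO(J\xmu,X\xmu)=\frac{\TT_X\xmu}{\II(J)\xmu}\longrightarrow\OO(J,X)\xmu.
\end{equation}

\section{Hao-Ng for crossed-product functors}

\begin{thm}\label{relative}
The following are equivalent:
\begin{enumerate}
\item the map \eqref{ups} is an isomorphism for all $X$ and $J$;
\item it is an isomorphism for all $X$ when $J=J_X$;
\item $\mu$ is exact.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (3)$\Rightarrow$(1)$\Rightarrow$(2) are clear from \eqref{ups}. Assume (2), and let $q:A\to C$ be an equivariant surjection with kernel $I$. Let $X(q)$ be the correspondence $A\oplus(C\otimes\ell^2)$ over $A\oplus C$ on which $(a,c)$ acts as $a\oplus(q(a)\otimes1)$. The kernel of the left action is $0\oplus C$, and $(a,0)$ acts compactly exactly when $q(a)=0$. So the Katsura ideal is $\ker q$, viewed in the first summand. Put $X=X(q)$. Since $X\xmu=X(q\xmu)$, we get
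\begin{equation}\label{ex1}
J_X\xmu=I\xmu,\qquad J_{X\xmu}=\ker(q\xmu).
\end{equation}

Let $1-Q$ be the projection of $\FF(X)$ onto the tensors of positive length whose first factor lies in the summand $A$. For $a\in A$ put
\[
\theta(a)=t(a)Q=t(a)-t_X^{(1)}(a\oplus0)\in\TT_X.
\]
Then $\theta$ is an equivariant homomorphism, and $\theta(a)=t(a)P_0$ for $a\in I$. So the composition $A\to\TT_X\to\OO_X$ factors through $q$.

Let $b\in\ker(q\xmu)$. By the last sentence, $(\theta\xmu)(b)$ vanishes in $\OO_X\xmu$, and so by (2) it lies in $\II(I\xmu)$. Since $b$ acts as zero on the second summand of $X\xmu$, we have $(\theta\xmu)(b)=t(b)Q=t(b)P_0$. Now \eqref{recover} gives $b\in I\xmu$.
\end{proof}

\begin{thm}\label{reduced}
The canonical map $\TT_{X\xmu}\to\OO_X\xmu$ induces an isomorphism $\OO_{X\xmu}\cong\OO_X\xmu$ for all $X$ if and only if $\mu$ is the reduced crossed product.
\end{thm}

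\begin{proof}
The ``if'' direction is \cite[Theorem~A]{DT1}; see also \cite{MS}. Suppose that $N=\ker(A\xmu\to A\rtimes_rG)$ is nonzero for some $A$. Let
\[
X=A\oplus(A\otimes L^2(G)\otimes\ell^2),
\]
with the obvious left action and with the regular representation $\lambda$ on $L^2(G)$. (Compare \cite[Theorem~A]{DT2}, where $A=\C$.) No nonzero element of $A$ acts compactly. So $J_X=0$, and the canonical map is injective.

Inducing $(\pi,u)$ through the second summand gives a multiple of $(\pi\otimes1,u\otimes\lambda)$, which is a regular representation. Hence $b\in N$ acts on $X\xmu$ as the compact operator $b\oplus0$. The left action of $A\xmu$ is faithful, so
\begin{equation}\label{ex2}
J_X\xmu=0\ne N\subset J_{X\xmu}.
\end{equation}
Thus the kernel of the canonical map is not $\II(J_{X\xmu})$.
\end{proof}

This also settles the question about Katsura ideals in \cite[Section~5]{BKQR}.

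\begin{cor}
We have $J_X\xmu=J_{X\xmu}$ for all $X$ if and only if $\mu$ is the reduced crossed product and $G$ is exact.
\end{cor}

\begin{proof}
Necessity follows from \eqref{ex2} and \eqref{ex1}. Conversely, the two theorems give $\II(J_X\rtimes_rG)=\II(J_{X\rtimes_rG})$, and \eqref{recover} applies.
\end{proof}

\section{Exact crossed products}

In this section we find all the functors that satisfy the conditions of Theorem~\ref{relative}.

\begin{thm}\label{main}
Let $G$ be a locally compact group. A crossed-product functor for $G$ is an exact correspondence functor if and only if it equals $\tau_D$ for some unital $G$-algebra $D$.
\end{thm}

One direction is Lemma~\ref{test}. For the other, fix an exact correspondence functor $\mu$. The main step is the following.

\begin{thm}\label{commutant}
Let $(\pi,u)$ and $(\rho,v)$ be nondegenerate covariant representations of $G$-algebras $A$ and $B$. If $(\pi,u)$ is $\mu$-bounded and there is an equivariant ucp map $\pi(A)'_c\to\rho(B)'$, then $(\rho,v)$ is $\mu$-bounded.
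\end{thm}

We split the proof into four lemmas. The first two deal with normal maps. The other two let us replace an arbitrary map by a normal map on an ultrapower. The first is essentially \cite[Section~3]{BEW2}.

\begin{lem}\label{bicomm}
If $(\pi,u)$ is nondegenerate and $\mu$-bounded and $M=\pi(A)''$, then the identity representation of $M_c$, together with $u$, is $\mu$-bounded.
\end{lem}

\begin{proof}
Let $\Lambda$ be the directed set of strong* neighborhoods of $0$. Let $C\subset\ell^\infty(\Lambda,A)_c$ be the $G$-algebra of those nets $(a_i)$ for which $\pi(a_i)$ converges strong*, and let $\theta:C\to M_c$ be the limit map.

Given $y\in M$, Kaplansky's theorem gives a bounded net with $\pi(a_i)\to y$. The convergence is uniform on compact sets of vectors. So for $f\in C_c(G)$ the net $(f*a_i)$ lies in $C$, and $\theta$ maps it to $f*y$. Thus $\theta$ has dense range, and is onto.

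For $x\in C_c(G,C)$, with coordinates $x_i\in C_c(G,A)$, the same uniformity shows that $(\theta\times u)(x)$ is the strong limit of $(\pi\times u)(x_i)$. Functoriality gives $\|x_i\|_\mu\le\|x\|_\mu$. So $(\theta,u)$ is $\mu$-bounded, and \eqref{E} finishes the proof.
\end{proof}

\begin{lem}\label{normal}
Theorem~\ref{commutant} holds if the map is the restriction of a normal equivariant ucp map $\Phi:\pi(A)'\to\rho(B)'$.
\end{lem}

\begin{proof}
Let $H$ and $K$ be the spaces of $\pi$ and $\rho$, and put $P=\pi(A)'$ and $M=P'$. The Stinespring space $P\otimes_\Phi K$ carries commuting covariant representations of $P$ and $B$. The first is normal, and the second is nondegenerate and contains $(\rho,v)$. The action of $G$ is strongly continuous because $P_c\otimes K$ is dense. So we may assume that $\Phi$ is a normal unital homomorphism.

Let $E$ be the set of bounded operators $T:H\to K$ such that $Tp=\Phi(p)T$ for all $p\in P$ and $s\mapsto v_sTu_s^*$ is norm continuous. This is an equivariant Hilbert $M_c$-module with $\inn ST=S^*T$, and $B$ acts on it by composition with $\rho$. Since $\Phi$ is normal, the ranges of all the intertwiners $T$ span a dense subspace of $K$. Each intertwiner is the strong limit of the elements $\int f(s)v_sTu_s^*\,ds$ of $E$ as $f\to e$. So $EH$ is total in $K$.

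Let $E_0$ be the closed span of $\rho(B)E$. It is an equivariant $B$--$M_c$ correspondence, and $T\otimes\xi\mapsto T\xi$ identifies the induced representation on $E_0\otimes_{M_c}H$ with $(\rho,v)$. Now apply Lemma~\ref{bicomm}.
\end{proof}

\begin{lem}\label{day}
Let $P$ and $N$ be von Neumann algebras with unitarily implemented actions of $G$, and let $\Phi:P_c\to N$ be an equivariant ucp map. There is a net of linear maps $\Theta_i:N_*\to P_*$ with these properties:
\begin{enumerate}
\item for every $n$ and every positive $\chi\in M_n(N)_*$, the distance from $\Theta_i^{(n)}(\chi)$ to $M_n(P)_*^+$ tends to $0$;
\item $\|\Theta_i(\chi\cdot m)-\Theta_i(\chi)\cdot m\|\to0$ for every $\chi\in N_*$ and every compactly supported measure $m$;
\item $\Theta_i(\chi)(1)\to\chi(1)$ for every $\chi\in N_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tilde\Phi:P\to N$ be a point-weak* cluster point of the ucp maps $p\mapsto\Phi(f*p)$ as $f\to e$. For $g\in C_c(G)$ we have $g*\Phi(f*p)=\Phi(g*f*p)$, and $g*f\to g$ in $L^1(G)$. Hence $g*\tilde\Phi(p)=\Phi(g*p)$. It follows that
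\[
g*\tilde\Phi(m*p)=\Phi(g*m*p)=g*m*\tilde\Phi(p)
\]
for all $g$, and so $\tilde\Phi(m*p)=m*\tilde\Phi(p)$. Thus the map $\chi\mapsto\chi\circ\tilde\Phi$ satisfies (1)--(3) with no error, except that its values lie in $P^*$.

It suffices to meet finitely many of the conditions within a given $\varepsilon$. Let $\chi_l\in M_{n_l}(N)_*^+$ be the functionals occurring in (1), and let $F\subset N_*$ be a finite-dimensional subspace containing all the arguments of $\Theta$ that occur. Consider the tuples consisting of a linear map $\Theta:F\to P_*$ and functionals $\psi_l\in M_{n_l}(P)_*^+$. To such a tuple assign its errors
\[
\Theta^{(n_l)}(\chi_l)-\psi_l,\qquad \Theta(\chi\cdot m)-\Theta(\chi)\cdot m,\qquad\Theta(\chi)(1)-\chi(1).
\]
The resulting error vectors form a convex subset of a finite direct sum of preduals.

Normal functionals are weak* dense in all functionals, and the same holds for positive ones. Also $\psi\mapsto\psi\cdot m$ is weak* continuous on $P^*$. By approximating the exact solution given by $\tilde\Phi$, we see that $0$ is in the weak closure of this convex set. So it is in the norm closure. Choose $\Theta$ with errors less than $\varepsilon$, and extend it linearly to $N_*$ in any way.
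\end{proof}

Now let $P$ act in standard form on $H=L^2(P)$, with the canonical representation $w$, and put $R=P'$. Let $\omega$ be an ultrafilter on a set $\Lambda$. Let $\HH$ be the quotient of $\ell^\infty(\Lambda,H)_c$ by the families with $\lim_\omega\|\xi_i\|=0$. Multiplying by indicator functions shows that the quotient norm is $\lim_\omega\|\xi_i\|$, so $\HH$ is a Hilbert space. It carries a strongly continuous representation of $G$, again called $w$, and commuting covariant representations of the unital $G$-algebras
\[
\PP=\ell^\infty(\Lambda,P)_c\quad\text{and}\quad\RR=\ell^\infty(\Lambda,R)_c.
\]

\begin{lem}\label{ultra}
On $\HH$ we have $\RR'=\PP''$.
\end{lem}

\begin{proof}
It suffices to show that each unitary $y\in\PP'$ is in the strong closure of $\RR$. Let $\xi\in\HH^n$ and $\eta=y\xi$, and represent them by $G$-continuous families $(\xi_i)$ and $(\eta_i)$ in $H^n$. For a bump $f$ let
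\[
\varepsilon(f)=\sup\{\|w_s\xi_i-\xi_i\|+\|w_s\eta_i-\eta_i\|:i\in\Lambda,\ f(s)\ne0\}.
\]
Then $\varepsilon(f)\to0$ as $f\to e$.

Put $\sigma_i=\omega_{\xi_i}-\omega_{\eta_i}\in M_n(P)_*$, and choose contractions $p_i\in M_n(P)$ with $\sigma_i(p_i)=\|\sigma_i\|$. The family $(f*p_i)$ lies in $M_n(\PP)$, where $\xi$ and $\eta$ define the same functional. So $\lim_\omega\sigma_i(f*p_i)=0$. On the other hand, $|\sigma_i(f*p_i-p_i)|\le c\,\varepsilon(f)$ with $c$ independent of $i$ and $f$. Hence $\lim_\omega\|\sigma_i\|=0$.

The commutant of $M_n(P)$ on $H^n$ is $R$, acting diagonally. So Lemma~\ref{bures} gives contractions $r_i\in R$ with $\lim_\omega\|r_i\xi_i-\eta_i\|=0$. The family $r=(f*r_i)$ lies in $\RR$, and $\|r\xi-\eta\|\le\varepsilon(f)$ because
\[
\|w_sr_iw_s^*\xi_i-\eta_i\|\le\|w_s^*\xi_i-\xi_i\|+\|r_i\xi_i-\eta_i\|+\|w_s\eta_i-\eta_i\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{commutant}]
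Put $P=\pi(A)'$ and $N=\rho(B)'$. Take the net $(\Theta_i)_{i\in\Lambda}$ of Lemma~\ref{day}, and an ultrafilter $\omega$ on $\Lambda$ that contains all tails. Form $H$, $R$, $\HH$, $\PP$ and $\RR$ as above.

We first show that the representation of $\RR$ on $\HH$ is $\mu$-bounded. The commutant of $R_c$ on $H$ is $P$. So the representation of $R_c$ on $H$ is $\mu$-bounded, by Lemma~\ref{normal} applied to the identity map of $P$. For $x\in C_c(G,\RR)$ and $\xi\in\ell^\infty(\Lambda,H)_c$, the integral $\int x(s)w_s\xi\,ds$ converges in the Banach space $\ell^\infty(\Lambda,H)_c$, and can therefore be computed coordinatewise. Its $i$th coordinate has norm at most $\|x_i\|_\mu\|\xi_i\|\le\|x\|_\mu\|\xi_i\|$. This proves the claim.

By Lemmas~\ref{normal} and~\ref{ultra}, it remains to find a normal equivariant ucp map $\PP''\to N$. Properties (1) and (3) give $\limsup\|\Theta_i(\chi)\|\le\|\chi\|$ for positive $\chi$, and hence $\limsup\|\Theta_i(\chi)\|\le2\|\chi\|$ for all $\chi$. So we may define $\Psi:\PP\to N$ by
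\[
\chi(\Psi(p))=\lim_\omega\Theta_i(\chi)(p_i),\qquad\chi\in N_*.
\]
This map is completely positive by (1), equivariant by (2), and unital by (3).

Let $\chi\in N_*^+$, and choose a bounded family $\psi_i\in P_*^+$ with $\|\psi_i-\Theta_i(\chi)\|\to0$. For a bump $f$, property (2) gives
\begin{equation}\label{smooth}
\limsup\|\psi_i\cdot f-\psi_i\|=\limsup\|\Theta_i(\chi\cdot f-\chi)\|\le2\|\chi\cdot f-\chi\|.
\end{equation}
The functionals $\psi_i\cdot f$ are $G$-continuous uniformly in $i$. By \eqref{ps}, the vectors $(\psi_i\cdot f)^{1/2}$ therefore define an element $\xi_f$ of $\HH$. By \eqref{smooth}, the vector functionals of the $\xi_f$ converge in norm on $\PP$ to $\chi\circ\Psi$ as $f\to e$. So $\chi\circ\Psi$ comes from a normal functional on $\PP''$.

Thus $\chi\mapsto\chi\circ\Psi$ maps $N_*$ into $(\PP'')_*$. Its adjoint is a normal extension of $\Psi$ to $\PP''$, which is ucp and equivariant by Kaplansky's theorem.
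\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Call a $G$-algebra \emph{small} if it has a dense subset of cardinality at most $|G|+\aleph_0$. Choose a set $\{A_j\}$ of representatives for the isomorphism classes of small $G$-algebras, and for each $j$ a faithful nondegenerate representation $\pi_j\times u_j$ of $A_j\xmu$. The direct sum of the $(\pi_j,u_j)$ is a $\mu$-bounded representation of the $c_0$-sum of the $A_j$. Its commutant is $P=\prod_j\pi_j(A_j)'$. Put $D=P_c$.

By Lemma~\ref{test} and Theorem~\ref{commutant}, every $\tau_D$-bounded representation is $\mu$-bounded. So $\tau_D\le\mu$. The coordinate projections $D\to\pi_j(A_j)'$ show that each $(\pi_j,u_j)$ is $\tau_D$-bounded. Hence $\mu$ and $\tau_D$ agree on small algebras.

Finally, let $(\rho,v)$ be a nondegenerate $\mu$-bounded representation of an arbitrary $B$. The small invariant subalgebras $B_0$ form a directed set with union $B$. Let $e_0$ be the projection onto the essential subspace of $\rho|_{B_0}$. Lemma~\ref{test} gives an equivariant completely positive map $D\to\rho(B_0)'$ that sends $1$ to $e_0$. A point-weak* cluster point of these maps is an equivariant ucp map $D\to\rho(B)'$. So $(\rho,v)$ is $\tau_D$-bounded, and $\mu\le\tau_D$.
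\end{proof}

Write $D''$ for the von Neumann algebra generated by $D$ in the universal representation of $D\rtimes G$. For discrete $G$ this is $D^{**}$.

\begin{cor}\label{order}
We have $\tau_{D_1}\le\tau_{D_2}$ if and only if there is an equivariant ucp map $D_2\to D_1''$. Thus $D\mapsto\tau_D$ induces a bijection from the unital $G$-algebras, modulo the existence of such maps in both directions, onto the functors for which \eqref{rel} always holds.
\end{cor}

\begin{proof}
The identity representation of $(D_1')_c$ has commutant $D_1''$, so it is $\tau_{D_1}$-bounded. If $\tau_{D_1}\le\tau_{D_2}$, then Lemma~\ref{test} gives the map. Conversely, an equivariant ucp map $D_1\to\pi(A)'$ is a compression of a covariant representation. It therefore extends to a normal equivariant ucp map on $D_1''$, which we can compose with the given one. The last statement now follows from Theorems~\ref{relative} and~\ref{main}.
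\end{proof}

\section{Intermediate crossed products}

An amenable group has only one crossed-product functor. For exact groups the converse holds in a strong form, even in the absence of free subgroups.

\begin{thm}\label{many}
A nonamenable exact countable group $G$ has at least continuum many exact correspondence functors.
\end{thm}

We use the representations of Pytlik and Szwarc \cite{PS}. For a finitely generated free group $F$ and $0\le t<1$, these are unitary representations $\pi_t$ on $\ell^2(F)$ such that
\[
\pi_0=\lambda,\qquad\inn{\pi_t(\gamma)\delta_e}{\delta_e}=t^{|\gamma|},\qquad\pi_t(\gamma)-\lambda(\gamma)\text{ has finite rank}.
\]
They belong to an analytic family $\pi_z$, $|z|<1$, with $\sup_\gamma\|\pi_z(\gamma)\|$ locally bounded in $z$. By Cauchy's estimates, $t\mapsto\pi_t(\gamma)$ is norm continuous, uniformly in $\gamma$.

\begin{proof}[Proof of Theorem~\ref{many}]
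By Gaboriau and Lyons \cite{GL}, there are a free ergodic measure preserving action of $G$ on a standard probability space $(Y,\nu)$ and a free measure preserving action of $F=F_2$ on $Y$ whose orbits lie in $G$-orbits. By \cite{FSZ} there are measurable maps $\varphi_j:Y\to Y$, for $j$ in a countable set $J\ni0$, such that $\varphi_0$ is the identity and $Gy$ is the disjoint union of the orbits $F\varphi_j(y)$.

For $z\in Gy$ and $j\in J$, define $j'\in J$ and $\gamma\in F$ by $\gamma\varphi_j(y)=\varphi_{j'}(z)$, and put
\[
U_t(z,y)(\delta_j\otimes\xi)=\delta_{j'}\otimes\pi_t(\gamma)\xi\quad\text{on}\quad L=\ell^2(J)\otimes\ell^2(F).
\]
This is a unitary cocycle. Let $v$ be the Koopman representation on $L^2(Y;L)$, and let $P=L^\infty(Y)\,\bar\otimes\,B(L)$. Put $W_t(g)(y)=U_t(y,g\inv y)$, so that $W_t(g)\in P$ and $u^t_g=W_t(g)v_g$ is a representation of $G$. Let $D_t$ be $P$ with the action $\Ad u^t$.

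These actions are all exterior equivalent to $\Ad v$. Hence the $\tau_{D_t}$-norm of a finite sum $\sum a_g\delta_g$ is the norm of $\sum(a_g\otimes W_t(g))\delta_g$ in the fixed algebra $(A\otimes_{\max}P)\rtimes_{\Ad v}G$. So it depends continuously on $t$, and it suffices to find one element whose norm is not constant.

The bijections $(j,\gamma)\mapsto\gamma\inv\varphi_j(y)$ identify $L$ with $\ell^2(Gy)$, and turn $U_0(z,y)$ into the identity. Let $h\in\ell^\infty(G)$ act on $\ell^2(Gy)$ as multiplication by $g\inv y\mapsto h(g)$. This embeds $\ell^\infty(G)$ equivariantly in $D_0$, so $\tau_{D_0}\le\tau_{\ell^\infty(G)}$. As $G$ is exact, its action on $\ell^\infty(G)$ is amenable, and $\tau_{\ell^\infty(G)}$ is the reduced crossed product \cite[Theorems~5.1.7 and~4.3.4]{BO}.

Let $A=L^\infty(Y)$, and let $\Sigma$ consist of the two generators of $F$ and their inverses. Put $Y_{\gamma,g}=\{y:g\inv y=\gamma\inv y\}$. Choose a finite set $S\subset G$ with $\sum_{\gamma\in\Sigma,g\in S}\nu(Y_{\gamma,g})>3.9$, and let
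\[
x=\sum_{\gamma\in\Sigma,\,g\in S}1_{Y_{\gamma,g}}\delta_g\in C_c(G,A).
\]
On each $\ell^2(Gy)$, the matrix of $x$ is dominated entrywise by the adjacency matrix of a $4$-regular forest. So $\|x\|_{\tau_{D_0}}=\|x\|_r\le2\sqrt3$.

The representation of $A$ on $L^2(Y;L)$, together with $u^t$, has commutant $D_t$. It is therefore $\tau_{D_t}$-bounded. The coefficient of $x$ at the constant vector $\delta_0\otimes\delta_e$ is $t\sum\nu(Y_{\gamma,g})$. So $\|x\|_{\tau_{D_t}}\ge3.9\,t$, which exceeds $2\sqrt3$ for $t$ near $1$.
\end{proof}

\section{Crossed products from large ideals}

For a nonzero unitary representation $U$ of $G$, put
\[
\|x\|_{\kappa_U}=\sup\bigl\|\bigl((\pi\otimes1)\times(u\otimes U)\bigr)(x)\bigr\|,
\]
where $(\pi,u)$ runs over the covariant representations of $A$. This is the functor of \cite{KLQ1} for the large ideal (nonzero weak* closed invariant ideal) of $B(G)$ generated by the coefficients of $U$. It is a correspondence functor \cite{BEW1}, and the ideal is called \emph{exact} if $\kappa_U$ is exact. The classification gives a general criterion.

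\begin{cor}
Let $U$ act on $H$, and let $D=B(H)_c$ for the action $\Ad U$. Then $\tau_D$ is the smallest exact correspondence functor that dominates $\kappa_U$. In particular, $\kappa_U$ is exact if and only if $\kappa_U=\tau_D$.
\end{cor}

\begin{proof}
The commutant of $(\pi\otimes1,u\otimes U)$ contains $B(H)$, so $\kappa_U\le\tau_D$. If $\mu\ge\kappa_U$ is an exact correspondence functor, then $U$ is a $\mu$-bounded covariant representation of $\C$ with commutant $B(H)$. Now Lemma~\ref{test} and Theorem~\ref{commutant} give $\tau_D\le\mu$.
\end{proof}

From now on $G$ is discrete. Then $A\rtimes_{\kappa_U}G$ is the closed span of the elements $a\delta_g\otimes U_g$ in the minimal tensor product $(A\rtimes G)\otimes C^*(U)$. An \emph{$\ell^p$-representation} is one with a dense subspace of vectors whose coefficients lie in $\ell^p(G)$ \cite{BG}. Let $\kappa_p=\kappa_U$, where $U$ is a direct sum of $\ell^p$-representations that weakly contains all of them.

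\begin{thm}\label{lp}
If $G$ has a nonabelian free subgroup and $2<p<\infty$, then $\kappa_p$ is not exact. In particular, \eqref{rel} fails for this functor.
\end{thm}

\begin{proof}
Choose an even integer $d\ge4$ with $d^{1-1/p}>2\sqrt d$, and an integer $m>d^{p-1}$. Put $t=d^{-1/p}$. We construct a surjection $A\to M$ and an element $x$ whose norm is at most $2\sqrt{d-1}$ in $M\rtimes_{\kappa_p}G$, and would be at least $td>2\sqrt d$ there if $\kappa_p$ were exact.

Let $\Gamma$ be the free group of rank $d/2$, with symmetric generating set $\Sigma$. Let $\Gamma_n$ be a decreasing sequence of finite index normal subgroups with trivial intersection. Then $\Gamma$ acts by the shift on the finite set $Y_n=\{1,\dots,m\}^{\Gamma/\Gamma_n}$, and hence on $\ell^2(Y_n)$ by permutation matrices $v_\gamma$. Let $e_i$ be the projection onto the configurations with $y(e)=i$.

Let $F$ be the free group whose generators and their inverses form the set $S$ of symbols $[\gamma,i,j]$, with $\gamma\in\Sigma$ and $1\le i,j\le m$, where $[\gamma,i,j]\inv=[\gamma\inv,j,i]$. We may regard $F$ as a subgroup of $G$. Put
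\[
a^n_{[\gamma,i,j]}=e_iv_\gamma e_j,\qquad a^n_g=a^n_{s_1}\cdots a^n_{s_r}\quad\text{for a reduced word }g=s_1\cdots s_r\in F.
\]
These are partial permutation matrices, $a^n_{s\inv}=(a^n_s)^*$, and $\sum_{s\in S}(a_s^n)^*a^n_s=d$. We have $a_g^n=0$ unless $g$ is \emph{admissible}, meaning that $s_l=[\gamma_l,i_{l-1},i_l]$ for a reduced word $\gamma_1\cdots\gamma_r$ in $\Gamma$. For $r\ge1$ we record three facts:
\begin{itemize}
\item there are at most $d^rm^{r+1}$ admissible words of length $r$;
\item for each of them, $\tr_n((a_g^n)^*a_g^n)=m^{-r-1}$ when $n$ is large, where $\tr_n$ is the normalized trace;
\item for each $y\in Y_n$, at most $d(d-1)^{r-1}$ of them have $a_g^n\delta_y\ne0$.
\end{itemize}
Let $A=\prod_nB(\ell^2(Y_n))$, with the trivial action of $G$. Fix a free ultrafilter $\omega$, and let $I$ be the null ideal of $\lim_\omega\tr_n$. Then $M=A/I$ is a von Neumann algebra with a faithful normal trace $\tr$. Put $a_g=(a_g^n)_n$ and $x=\sum_{s\in S}a_s\delta_s$.

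\emph{The lower bound.} By Bo\.zejko's theorem on free products of positive definite functions \cite{Boz}, the function $g\mapsto t^{|g|}a_g^n$ is positive definite on $F$. Extend it by zero to $G$, and let $U_n$ be its minimal unitary dilation. The third fact and the inequality $(d-1)t^p<1$ show that $U_n$ is an $\ell^p$-representation. So the representation $b\delta_g\mapsto b_n\otimes U_n(g)$ is $\kappa_p$-bounded. Its state at the vector $|Y_n|^{-1/2}\sum_y\delta_y\otimes\delta_y$ is
\[
\varphi_n(b\delta_g)=t^{|g|}\tr_n\bigl(b_n(a^n_g)^*\bigr)\quad(g\in F),
\]
and is zero for $g\notin F$. The state $\lim_\omega\varphi_n$ vanishes on $I\rtimes_{\kappa_p}G$ and takes the value $td$ at $x$. So exactness would force the image of $x$ in $M\rtimes_{\kappa_p}G$ to have norm at least $td$.

\emph{The upper bound.} We now write $a_g$ also for its image in $M$. By Kirchberg's theorem \cite{Kir,Pis}, the algebra $M\otimes_{\max}C^*(F)$ has a faithful representation given by a commuting pair $(\sigma,w)$ with $\sigma$ normal. This algebra maps to $M\otimes_{\max}C^*(G)=M\rtimes G$. So the norm of $x$ in $M\rtimes_{\kappa_p}G$ is at most that of the self-adjoint operator $T=T_1$, where
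\[
T_r=\sum_{g\in F,\ |g|=r}\sigma(a_g)w_g\otimes U_g.
\]
Since the $a_s$ are partial isometries with $\sum a_s^*a_s=d$, we have $T^2=T_2+d$ and $TT_r=T_{r+1}+(d-1)T_{r-1}$ for $r\ge2$. These are the recurrences of the $d$-regular tree. Hence $T^l=\sum_rN_l(r)T_r$, where $N_l(r)$ counts the walks of length $l$ between two vertices at distance $r$ in that tree. In particular $N_l(r)\le(2\sqrt{d-1})^l$.

As $\sigma$ is normal, there is a dense set of vectors $\eta$ for which $\|\sigma(b)\eta\|\le c\,\tr(b^*b)^{1/2}$ for some $c$ and all $b\in M$. The same bound holds for $w_g\eta$. For admissible $g$ of length $r\ge1$ this gives
\[
|\inn{\sigma(a_g)w_g\eta}{\eta}|=|\inn{\sigma(a_g^*a_g)w_g\eta}{\sigma(a_g^*)\eta}|\le c^2m^{-r-1}.
\]
Let $\xi$ be a vector whose coefficient $h(g)=\inn{U_g\xi}{\xi}$ lies in $\ell^p(G)$, and put $\zeta=\eta\otimes\xi$. By H\"older's inequality,
\[
|\inn{T_r\zeta}{\zeta}|\le c^2m^{-r-1}\|h\|_p(d^rm^{r+1})^{1-1/p}\le c^2\|h\|_p\Bigl(\frac{d^{p-1}}m\Bigr)^{r/p}.
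\]
This is summable in $r$. So $|\inn{T^l\zeta}{\zeta}|\le c'(2\sqrt{d-1})^l$ for all $l$, with $c'$ independent of $l$. The spectral measure of $\zeta$ is therefore supported in $[-2\sqrt{d-1},2\sqrt{d-1}]$. Such vectors $\zeta$ are total, so $\|T\|\le2\sqrt{d-1}$.
\end{proof}

\begin{thm}\label{radial}
A free group $F$ of finite rank $k\ge2$ has a continuum of exact large ideals.
\end{thm}

\begin{proof}
Let $U=\pi_t$. The algebra $C^*(U)$ lies in $C^*_r(F)+\KK(\ell^2(F))$, and hence in the uniform Roe algebra of $F$, which is nuclear. So $C^*(U)$ is exact.

Suppose that $x\in A\rtimes_{\kappa_U}F$ vanishes in $(A/I)\rtimes_{\kappa_U}F$. The full crossed product and $C^*(U)$ are both exact, so $x\in(I\rtimes F)\otimes C^*(U)$. If $(e_\alpha)$ is an approximate identity of $I$, then $e_\alpha x\to x$, and $e_\alpha x\in I\rtimes_{\kappa_U}F$. Thus $\kappa_U$ is exact.

Let $x\in\C F$ be the sum of the generators and their inverses. Its $\kappa_{\pi_t}$-norm is continuous in $t$, equals $2\sqrt{2k-1}$ at $t=0$, and is at least $2kt$. So the ideals generated by the $\pi_t$ include a continuum of distinct ones.
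\end{proof}

\section{Concluding remarks}

The two forms of the Hao-Ng theorem behave quite differently. The original form is a property of the reduced crossed product alone. The relative form holds exactly for the functors $\tau_D$, among which the full crossed product is the case $D=\C$. The reduced crossed product is one of these precisely when $G$ is exact, and this accounts for the role of exactness in \cite{BKQR}.

Some questions remain. Theorem~\ref{main} concerns correspondence functors, and says nothing about exact functors that are not compatible with Morita equivalence. We also do not know whether every nonamenable group has infinitely many exact correspondence functors. The proof of Theorem~\ref{many} produces a continuous path of them for every nonamenable countable group, but it uses exactness of $G$ to show that the path is not constant.

\end{document}
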